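# Talagrand's inequality for stochastic reaction–diffusion equations with Hölder diffusion coefficient and measurable drift

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shang and Zhang proved the quadratic transportation cost inequality, in the uniform norm, for stochastic reaction–diffusion equations with multiplicative space-time white noise and Lipschitz coefficients. For nondegenerate noise we prove it when the diffusion coefficient is Hölder continuous of any positive order and the drift is a Lipschitz function plus a bounded measurable one. We couple solutions through an adapted rotation of the noise, built from a dyadic paraproduct.

## 1. Introduction

Let $\mathbb D$ be $[0,1]$ with Dirichlet boundary conditions, or the circle $\mathbb R/\mathbb Z$, with distance $d$. Let $\mathsf E$ be the space of continuous functions on $\mathbb D$, vanishing at the endpoints in the Dirichlet case. We consider mild solutions of
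$$du=\big(\tfrac12u''+b(u)\big)dt+\sigma(u)\,dW,\qquad u_0\in\mathsf E,\tag{1}$$
where $\dot W$ is space-time white noise. A law $\mu$ on $C([0,T]\times\mathbb D)$ satisfies $T_2(C)$ if
$$W_2(\nu,\mu)^2\le C\,H(\nu|\mu)\quad\text{for all probability measures }\nu.$$
Here $H$ is relative entropy and $W_2$ is the Wasserstein distance for the uniform norm.

### Known results

Khoshnevisan and Sarantsev [KS] proved $T_2$ in the uniform norm for additive noise. Shang and Zhang [SZ1] proved it for Lipschitz $b$ and bounded Lipschitz $\sigma$. Later work treats random initial data [WZ], the whole line [LSZ], and dissipative drifts and invariant measures [SZ2].

To my knowledge, every $T_2$ result for (1) requires $\sigma$ to be Lipschitz and $b$ to be at least one-sided Lipschitz. For non-Lipschitz $\sigma$, [SZ2] gives the weaker inequality $T_1$ in the $L^1$ metric. For finite-dimensional equations, [BMT] allows measurable drift with a Sobolev diffusion coefficient.

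For Hölder $\sigma$, even well-posedness is delicate. On the line, pathwise uniqueness holds for exponents above $3/4$ [MP], and uniqueness in law can fail below $3/4$ if $\sigma$ vanishes [MMP]. Han [H, Theorem 1.2] recently proved uniqueness in law on the circle when $\sigma$ is bounded, bounded away from zero and Hölder of any order, and $b$ is Borel of linear growth.

### The new result

Fix $\beta\in(0,1]$ and $L\ge1$, and assume:

**(H)** $b=b_1+b_2$, where $b_1$ is $L$-Lipschitz and $b_2$ is Borel with $|b_2|\le L$. Also $L^{-1}\le\sigma\le L$ and $|\sigma(z)-\sigma(z')|\le L|z-z'|^\beta$.

**Theorem 1.** *Assume (H). There is $C=C(\beta,L,T)$ such that, for every $u_0\in\mathsf E$, equation (1) has a weak solution whose law $\mu_{u_0}$ satisfies $T_2(C)$.*

*If uniqueness in law holds, then every solution satisfies $T_2(C)$, and moreover*
$$W_2(\mu_{u_0},\mu_{\tilde u_0})\le C\sup_x|u_0(x)-\tilde u_0(x)|.$$

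Uniqueness in law holds on the circle for every $\beta>0$, by [H]. On the interval it holds, for example, when $\sigma$ is Lipschitz, by Girsanov's theorem. We do not prove uniqueness for the Dirichlet problem with general $\beta$; there the theorem concerns the solutions constructed by approximation in §6.

Thus, for nondegenerate noise, both Lipschitz assumptions of [SZ1] are removed. Even for smooth coefficients the bound is new, since $C$ does not involve $\sigma'$ or $b_2'$. For vanishing $\sigma$ we add nothing to [SZ1].

### Method

The proofs cited above drive two solutions with the same noise and apply Gronwall's lemma. We instead rotate the noise, so that the infinitesimal difference $g$ of two solutions depends only on spatial averages of $(\sigma^2)'(u)g$. These averages are controlled by derivatives of the transition semigroup, which are in turn controlled by $g$. An induction on the time scale closes this loop.

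Infinitesimal rotations of the noise come from analysis on path space [Dr, CM]. Han [H] uses a Haar factorisation of the covariance, and spatial cancellation in the covariance difference, to prove uniqueness; we do not use his estimates. The telescoping in §4 is in the spirit of stochastic sewing [Le].

## 2. The tangent equation

**Conventions.** Lowering $\beta$ preserves (H), so we take $\beta\le1/2$. Put $a=\sigma^2$, $q=16/\beta$ and $\theta=\beta/8$.

Until §6.2, the functions $b_1,b_2,\sigma$ are smooth, with bounded derivatives of all positive orders. Constants $C$ depend only on $\beta,L,T$. Constants $C'$ may also depend on these derivatives and on moment exponents.

We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for $L^2(\mathbb D)$, $|\cdot|_\infty$ for the uniform norm, $\|\cdot\|_q$ for the $L^q(\Omega)$ norm, and $E_s=E[\,\cdot\,|\mathcal F_s]$. We view $W$ as a cylindrical Wiener process on $L^2(\mathbb D)$.

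Let $P_t$ and $p_t$ be the heat semigroup and its kernel. For $t\le1$ put
$$\rho^c_t(x,y)=t^{-1/2}e^{-c\,d(x,y)/\sqrt t},$$
and let $\rho^c_t[\cdot]$ be the corresponding integral operator. The method of images gives
$$|\partial_t^i\partial_x^k\partial_y^lp_t|\le Ct^{-i-(k+l)/2}\rho^8_t,\qquad i,k,l\in\{0,1\}.\tag{2}$$
Also
$$\rho^7_s\circ\rho^6_r\le C\rho^6_t\qquad\text{if } r,s\le t\le2(r+s).\tag{3}$$
To see this, factor out $e^{-6d/\sqrt t}$ by the triangle inequality. Then integrate the first kernel if $r\ge t/4$, and the second otherwise.

For predictable operator-valued $\Phi$ and $q'\ge10$, the Burkholder–Davis–Gundy (BDG) inequality and Kolmogorov's criterion give
$$\Big\|\sup_{t\in[s,s+\delta]}\Big|\int_s^tP_{t-r}\Phi_r\,dW_r\Big|_\infty\Big\|_{q'}\le C_{q'}\delta^{1/5}\big\|\sup_r\|\Phi_r\|_{\rm op}\big\|_{q'}.\tag{4}$$
Picard iteration with (4) gives existence, uniqueness, all moments and smooth dependence on parameters for the equations below, with constants $C'$.

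### A paraproduct

Let $\ell_j=2^{-j}$. Let $\Pi_j$ average over the dyadic intervals of length $\ell_j$, and put $\Delta_j=\Pi_j-\Pi_{j-1}$. For $r\in(0,1]$ define $j(r)$ by $\sqrt r/2<\ell_{j(r)}\le\sqrt r$. For bounded $m$ and $i\ge0$ set
$$\Theta_i(m)\xi=\tfrac12\Pi_im\,\Pi_i\xi+\sum_{j>i}\big(\tfrac12\Pi_{j-1}m\,\Delta_j\xi+\Delta_jm\,\Pi_{j-1}\xi\big).$$
This is a martingale transform plus a dyadic paraproduct, so its norms on $L^2$ and $L^4$ are at most $C|m|_\infty$ (see [Pe]). Its adjoint is
$$\Theta_i(m)^*\psi=\tfrac12\Pi_im\,\Pi_i\psi+\sum_{j>i}\big(\tfrac12\Pi_{j-1}m+\Delta_jm\big)\Delta_j\psi .$$
Telescoping $\Pi_jm\,\Pi_j\xi$ shows that **$\Theta_i(m)+\Theta_i(m)^*$ is multiplication by $m$**.

Put $\hat m_i=|\Pi_im|$, and $\hat m_j=|\Pi_{j-1}m|+|\Delta_jm|$ for $j>i$. The latter function is constant on dyadic intervals of length $\ell_{j-1}$, so multiplication by it commutes with $\Delta_j$. Hence
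$$\|\Theta_i(m)^*\psi\|\le\|\hat m_i\psi\|+\sum_{j>i}\|\hat m_j\Delta_j\psi\|,\qquad\|\hat m_j\Delta_j\psi\|\le\|\hat m_j\psi\|.\tag{5}$$

### Rotating the noise

Let $u_0,g_0$ be $\mathcal F_0$-measurable and $\mathsf E$-valued, with all moments. Let $h,k$ be predictable, with $\int\|h_r\|^2dr\le1$ and $\int\|k_r\|^2dr\le1$. Let $i(r)$ be a deterministic Borel cutoff level. Consider
$$\begin{aligned}du&=(\tfrac12u''+b(u)+h)\,dr+\sigma(u)\,dW,\\ dg&=(\tfrac12g''+b'(u)g+k)\,dr+R\,dW,\end{aligned}\tag{6}$$
where
$$m_r=a'(u_r)g_r,\qquad\Theta_r=\Theta_{i(r)}(m_r),\qquad R_r=\Theta_r\,\sigma(u_r)^{-1}.$$
The second equation is linear in $g$, and $\|R_r\|_{\rm op}\le C'|g_r|_\infty$.

The operator $A=\frac12\sigma(u)^{-1}(\Theta-\Theta^*)\sigma(u)^{-1}$ is antisymmetric. By Lévy's theorem, $dW^\varepsilon=e^{\varepsilon A}dW$ defines a cylindrical Wiener process for the same filtration.

**Lemma 2.** *Let $u^\varepsilon$ solve the first equation of (6) with data $(u_0+\varepsilon g_0,\ h+\varepsilon k,\ W^\varepsilon)$. Then $\sup|u^\varepsilon-u-\varepsilon g|=O(\varepsilon^2)$ in every $L^{q'}(\Omega)$. The implied constant depends only on the coefficients, $T$, $q'$ and the moments of $|g_0|_\infty$.*

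*Proof.* Since $\Theta+\Theta^*=2\sigma(u)\sigma'(u)g$, we have $R=\sigma'(u)g+\sigma(u)A$. Taylor's formula gives
$$\|\sigma(u+\varepsilon g)e^{\varepsilon A}-\sigma(u)-\varepsilon R\|_{\rm op}\le C'\varepsilon^2|g|_\infty^2,$$
and similarly for the drift. So $u+\varepsilon g$ solves the equation for $u^\varepsilon$ up to errors of this size. Apply (4) on successive short intervals. ∎

### Derivatives of the semigroup

Let $u^\varphi$ solve (1) from $\varphi\in\mathsf E$. Throughout, $(f,\alpha)$ is either $(a,\beta)$ or $(b,0)$. Put
$$U^x_\tau(\varphi)=Ef(u^\varphi_\tau(x)),\qquad\tau\le1.$$
This function is smooth on $\mathsf E$, with bounded derivatives.

By Gronwall's lemma, $u^\varphi_\tau(x)$ is within $C\tau^{1/4}$ in $L^2(\Omega)$ of the deterministic solution with drift $b_1$. Therefore
$$\operatorname{Var}f(u^\varphi_\tau(x))\le C\tau^{\alpha/2}.\tag{7}$$

Let $J$ be the ordinary derivative of $u^\varphi$ in a direction $\eta\in\mathsf E$. Iterate its linear equation, using $(P_t\eta)^2\le P_t[\eta^2]$ and $p_s^2\le Cs^{-1/2}p_s$. This gives, pointwise in space,
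$$\begin{gathered}\|J_t\|_{q'}^2\le C'P_t[\eta^2],\qquad\|J_t-P_t\eta\|_2^2\le C't^{1/2}P_t[\eta^2],\\ |EJ_t-P_t\eta|^2\le C't^2P_t[\eta^2].\end{gathered}\tag{8}$$
The second derivative in directions $\eta,\tilde\eta$ solves the same equation with sources $b''J\tilde J$ and $\sigma''J\tilde J$. Since $P_r[\tilde\eta^2]\le Cr^{-1/2}\|\tilde\eta\|^2$, its second moment is at most $C'P_t[\eta^2]\,\|\tilde\eta\|^2$.

Hence $DU^x_\tau(\varphi)$ is represented by a function $Y^x_\tau(\varphi)\in L^2$, and $D^2U^x_\tau(\varphi)$ by a **symmetric** operator $Z^x_\tau(\varphi)$ on $L^2$. Both are weakly continuous in $(x,\tau,\varphi)$ for $\tau>0$, and
$$\|Y^x_\tau\|\le C'\tau^{-1/4},\qquad\|Z^x_\tau\|_{\rm op}\le C'\tau^{-1/2},\qquad\|Z^x_\tau\eta\|\le C'\tau^{-1/4}|\eta|_\infty.$$
These bounds justify all uses of the stochastic Fubini theorem below.

**Lemma 3.** *Let $(u,g)$ solve (6) and let $t\le1$. Write $Y_r=Y^x_{t-r}(u_r)$ and $Z_r=Z^x_{t-r}(u_r)$. Then*
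$$\begin{aligned}f'(u_t(x))g_t(x)={}&\langle Y_0,g_0\rangle+\int_0^t\langle Y_r,k_r\rangle dr+\int_0^t\langle R_r^*Y_r,dW_r\rangle\\&+\int_0^t\langle Z_rg_r,\ \sigma(u_r)dW_r+h_r\,dr\rangle.\end{aligned}\tag{9}$$
*If $h=k=0$, then $\langle Y_r,g_r\rangle$ is a martingale.*

*Proof.* First let $h=k=0$. Start the perturbation of Lemma 2 at time $r$. Then $E_rf(u^\varepsilon_t(x))=U^x_{t-r}(u_r+\varepsilon g_r)$. Differentiating in $\varepsilon$ gives
$$X_r:=\langle Y_r,g_r\rangle=E_r[f'(u_t(x))g_t(x)].$$
By martingale representation, $dX=\langle\zeta,dW\rangle$ for some $\zeta$.

To identify $\zeta$, take $e\in\mathsf E$ and shift $\dot W$ by $\varepsilon e$ on $[r,r+\delta]$. At time $r+\delta$, the $\varepsilon$-derivatives of $(u,g)$ are
$$(\dot u,\dot g)=\int_r^{r+\delta}P_{r+\delta-s}\big(\sigma(u_s)e,\ R_se\big)ds+o(\delta).$$
Indeed, these source integrals are uniformly $O(\delta^{7/8})$ because $R_s$ is bounded on $L^4$, and the remaining terms gain a factor $\delta^{1/5}$ by (4). Gaussian integration by parts gives
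$$E_r\big[X_{r+\delta}(W_{r+\delta}-W_r)(e)\big]=E_r\big[\langle Z_{r+\delta}g_{r+\delta},\dot u\rangle+\langle Y_{r+\delta},\dot g\rangle\big].$$
Divide by $\delta$ and let $\delta\to0$. For almost every $r$ we obtain $\zeta_r=\sigma(u_r)Z_rg_r+R_r^*Y_r$, which is (9).

Next let $h=0$ and let $k$ be bounded, simple and $\mathsf E$-valued. Then $g$ is the homogeneous solution plus the integral over $s$ of the homogeneous solutions started from $k_s$ at time $s$. So (9) follows by Fubini. By continuity it extends to every predictable $k$ for which $\int\|k\|^2$ has all moments.

For general $h$, use Girsanov's theorem to make $dW+\sigma(u)^{-1}h\,dr$ the driving noise. This replaces $(h,k)$ by $(0,\ k-R\sigma(u)^{-1}h)$ and yields (9). ∎

The same integration by parts gives two more facts for $u=u^\varphi$. The first is the Clark–Ocone identity
$$\operatorname{Var}f(u_t(x))=E\int_0^t\|\sigma(u_r)Y_r\|^2dr.\tag{10}$$
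The second is that, for $\eta,e\in\mathsf E$,
$$\delta^{-1}E_r\big[\langle Y_{r+\delta},\eta\rangle(W_{r+\delta}-W_r)(e)\big]\to\langle Z_r\eta,\sigma(u_r)e\rangle\tag{11}$$
in $L^2(\Omega)$ as $\delta\to0$, uniformly in $r\le t/2$.

## 3. Induction on the time scale

Put $w^x_\tau(y)=e^{8d(x,y)/\sqrt\tau}$. For a function $Y$ and an operator $Z$ define
$$\|Y\|_{\tau,x}=\|(w^x_\tau)^{1/2}Y\|,\qquad\|Z\|_{\tau,x}=\|(w^x_\tau)^{1/2}Z\|_{\rm HS}\in[0,\infty].$$
We use two statements.

**A($\tau_0$).** For all $\delta\le\tau_0$ and $\varphi,\eta\in\mathsf E$ there is a random function $v$ with
$$Ev^2\le\delta^{2\theta}\rho^6_\delta[\eta^2],\qquad|Ev|^2\le\delta^{5/4}\rho^6_\delta[\eta^2]$$
pointwise, such that for all $x$, $f$ and $0<s\le1-\delta$,
$$\langle Y^x_{s+\delta}(\varphi),\eta\rangle=E\langle Y^x_s(u^\varphi_\delta),\ P_\delta\eta+v\rangle.$$

**B($\tau_0$).** For all $\tau\le\tau_0$, all $\varphi,x,f$, and all $j\ge1$ with $\ell_j\le\sqrt\tau$,
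$$\|Y^x_\tau(\varphi)\|^2_{\tau,x}\le K\tau^{\alpha/2-1},\tag{B1}$$
$$E\int_0^{\tau/2}\|Z^x_{\tau-r}(u^\varphi_r)\|^2_{\tau,x}dr\le K\tau^{\alpha/2-1},\tag{B2}$$
$$E\int_0^{\tau/2}\|\Delta_jY^x_{\tau-r}(u^\varphi_r)\|^2_{\tau,x}dr\le K\tau^{\alpha/2-1}\ell_j^2\log(2\tau/\ell_j^2).\tag{B3}$$

**Proposition 4.** *There are $K$ and $\tau_1\in(0,1)$, depending only on $\beta,L$, such that A($\tau_0/2$) implies B($\tau_0$) for all $\tau_0\le\tau_1$.*

Now consider (6) with $i(r)=j(r)$. Take any $\kappa>0$ with $\kappa\ge\|(\int\|k_r\|^2dr)^{1/2}\|_q$, and put
$$v_t=g_t-P_tg_0-\int_0^tP_{t-r}k_r\,dr,\qquad G_t^2=\rho^6_t\big[\|g_0(\cdot)\|_q^2\big]+\kappa^2.$$
Let $Q(t,x)=[t/2,t]\times\{y:d(x,y)\le\sqrt t\}$.

**Proposition 5.** *There is $\tau_*\in(0,\tau_1]$, depending only on $\beta,L$, with the following property. If $\tau_0\le\tau_*$ and B($\tau_0$) holds, then for all $t\le\tau_0$,*
$$\Big\|\sup_{Q(t,x)}|v|\Big\|_q\le Ct^{\beta/4}G_t(x),\qquad|Ev_t(x)|\le Ct^{3/4}G_t(x).\tag{12}$$
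*Moreover A($\tau_0$) holds.*

By (8), with $v=J_\delta-P_\delta\eta$, statement A($2^{-n}\tau_*$) holds for some $n$ depending on the derivatives of the coefficients. Applying the two propositions $n$ times shows that **(12) holds for all $t\le\tau_*$**, with constants independent of those derivatives.

## 4. Proof of Proposition 4

Fix $\tau\le\tau_0$, $\varphi$ and $x$. Write $w=w^x_\tau$, $Y_r=Y^x_{\tau-r}(u^\varphi_r)$ and $\|\cdot\|_w=\|\cdot\|_{\tau,x}$. The dual norm is $\|\eta\|_*=\|w^{-1/2}\eta\|$.

Since $6\sqrt2>8$, we have $\rho^6_\delta[w^{\pm1}]\le Cw^{\pm1}$ for $\delta\le\tau/2$. In particular, by (2), the operators $P_\delta$ and $\sqrt\delta\,\partial_xP_\delta$ are uniformly bounded in both norms.

For $I=[s,t]\subset[0,\tau/2]$ of length $\delta$, set
$$n_I=Y_t-E_sY_t,\qquad\xi_I=Y_s-P_\delta E_sY_t.$$
Apply A($\tau_0/2$) conditionally at time $s$, and split
$$E_s\langle Y_t,v\rangle=E_s\langle n_I,v\rangle+\langle E_sY_t,E_sv\rangle.$$
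Taking the supremum over $\|\eta\|_*\le1$ gives
$$\|\xi_I\|_w\le C\delta^\theta(E_s\|n_I\|_w^2)^{1/2}+C\delta^{5/8}\|E_sY_t\|_w.\tag{13}$$

**Proof of (B1).** Let $K_0$ be the best constant in (B1). It is finite by (8) and (2).

By (7) and (10), some $r\in[\tau/4,\tau/2]$ satisfies $E\|Y_r\|^2\le C\tau^{\alpha/2-1}$. For this $r$ and any $\varepsilon>0$,
$$w\le(w^x_{\tau-r})^{\sqrt3/2}\le\varepsilon w^x_{\tau-r}+C_\varepsilon.$$
So (13) with $I=[0,r]$ gives
$$\|Y_0\|_w^2\le CE\|Y_r\|_w^2\le(C\varepsilon K_0+C_\varepsilon)\tau^{\alpha/2-1}.$$
Choosing $\varepsilon$ small gives $K_0\le C$. In particular $\|Y_r\|_w\le B:=C\tau^{\alpha/4-1/2}$ for all $r\le\tau/2$.

**A telescoping bound.** Let $\mathcal I_l$ be the partition of $[0,\tau/2]$ into $2^l$ intervals of length $\delta_l$. Let $t(I)$ be the right endpoint of $I$, and put
$$V_l^2=\sum_{I\in\mathcal I_l}E\|n_I\|_w^2<\infty.$$
By (13), and because $\theta\le1/8$,
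$$\Big(\sum_{I\in\mathcal I_l}E\|\xi_I\|_w^2\Big)^{1/2}\le C\delta_l^\theta(V_l+B).$$

Suppose we are given $\mathcal F_{t(I)}$-measurable functions $\eta_I$ for $I\in\mathcal I_n$. For coarser dyadic intervals $I$ define
$$\eta_I=\sum_{I'\in\mathcal I_n,\ I'\subset I}P_{t(I)-t(I')}\eta_{I'}.$$
Put
$$S_l=\sum_{I\in\mathcal I_l}E\langle Y_{t(I)},\eta_I\rangle,\qquad\Lambda^2=\max_{l\le n}\sum_{I\in\mathcal I_l}E\|\eta_I\|_*^2.$$
If $I\in\mathcal I_{l-1}$ has left and right halves $I^-,I^+$, then $\eta_I=P_{\delta_l}\eta_{I^-}+\eta_{I^+}$. Conditioning at the midpoint gives
$$S_l-S_{l-1}=\sum_{I\in\mathcal I_{l-1}}E\langle\xi_{I^+},\eta_{I^-}\rangle.$$
Since $|S_0|\le B\Lambda$, we obtain
$$|S_n|\le C\Lambda\big(B+\tau^\theta\max_{l\le n}V_l\big).\tag{14}$$

**Proof of (B2).** Take $\eta_I=w\,n_I$ for $I\in\mathcal I_n$. Then $S_n=V_n^2$. These are martingale differences, so orthogonality gives $\Lambda\le CV_n$. If $\tau_1$ is small, (14) yields $\sup_nV_n\le CB$.

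Let $(e_i)\subset\mathsf E$ be an orthonormal basis of $L^2$. For $I=[s,t]\in\mathcal I_n$, Bessel's inequality gives
$$E_s\|n_I\|_w^2\ge\delta_n\sum_{i,l}\Big(\delta_n^{-1}E_s\big[\langle Y_t,w^{1/2}e_i\rangle(W_t-W_s)(e_l)\big]\Big)^2.$$
Sum over $I$ and use (11), Fatou's lemma and $\sigma\ge1/L$. The left side of (B2) is then at most $L^2\liminf V_n^2\le CB^2$.

**Proof of (B3).** Take $\eta_I=\delta_n\Delta_j(w\,\Delta_jY_{t(I)})$ for $I\in\mathcal I_n$. Then
$$S_n=\sum_{I\in\mathcal I_n}\delta_nE\|\Delta_jY_{t(I)}\|_w^2.$$
The weight varies by a bounded factor on intervals of length $2\ell_j$. By Poincaré's inequality, $\Delta_jP_s$ has norm at most $C\min(1,\ell_j/\sqrt s)$ for $\|\cdot\|_w$. The same bound holds for its adjoint $P_s\Delta_j$ and the norm $\|\cdot\|_*$. Cauchy–Schwarz gives
$$\Lambda^2\le C\big(\delta_n+\ell_j^2\log(2\tau/\ell_j^2)\big)S_n.$$
Insert this in (14) and let $n\to\infty$. ∎

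## 5. Proof of Proposition 5

We need two classical estimates of Garsia and Fefferman type.

**Lemma 6.** *Let $c\ge0$ be progressive on $[s_0,s_1]$, with $E_s\int_s^{s_1}c_r\,dr\le\Lambda$ for all $s$. Let $\Gamma\ge0$ be continuous, adapted and increasing, and let $\xi\ge0$ be progressive. Then for $q'\ge1$,*
$$\Big\|\int\Gamma c\Big\|_{q'}\le q'\Lambda\|\Gamma_{s_1}\|_{q'},\qquad\Big\|\int\xi\sqrt c\Big\|_{q'}\le\sqrt{2q'\Lambda}\,\Big\|\Big(\int\xi^2\Big)^{1/2}\Big\|_{q'}.$$

*Proof.* Integration by parts gives $E_s\int_s^{s_1}\Gamma c\le\Lambda E_s\Gamma_{s_1}$. Garsia's lemma [DM, Ch. VI] states that a continuous adapted increasing process $F$, starting at zero and with $E_s(F_{s_1}-F_s)\le E_sX$, satisfies $\|F_{s_1}\|_{q'}\le q'\|X\|_{q'}$. This proves the first bound.

For the second, take $\Gamma_r=(\int_{s_0}^r\xi^2)^{1/2}$. Then
$$\Big(\int\xi\sqrt c\Big)^2\le\int\frac{\xi^2}{\Gamma}\int\Gamma c=2\Gamma_{s_1}\int\Gamma c,$$
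and we apply the first bound. ∎

The definition of $G$ and (3) give
$$G_r(y)^2\le(t/r)^{1/2}e^{6d(x,y)/\sqrt t}G_t(x)^2\qquad(r\le t),\tag{15}$$
$$\rho^7_s[G_r^2]\le CG_t^2\qquad(r,s\le t\le2(r+s)).\tag{16}$$

Let $N$ be the least constant such that, for all $t\le\tau_0$, all $x$, all $j\ge j(t)$ and all deterministic $\psi\in L^2([0,t]\times\mathbb D)$,
$$\|\Pi_jm_t(x)\|_q\le N\ell_j^{(\beta-1)/2}G_t(x),\tag{17}$$
$$\begin{aligned}\Big\|\int_0^t\langle\psi_r,b'(u_r)g_r\rangle dr\Big\|_q\le{}&N\int_0^tr^{-1/4}\langle|\psi_r|,G_r\rangle dr\\&+N\Big(t\int_0^t\|\psi_rG_r\|^2dr\Big)^{1/2}.\end{aligned}\tag{18}$$
It is finite, because the coefficients are smooth and $G\ge\kappa>0$. Put $N_1=1+N\tau_0^{\beta/4}$. We will show that $N\le CN_1$.

### Step 1: (12) holds with $CN$ in place of $C$

With $\psi_r=p_{t-r}(x,\cdot)$ we have
$$v_t(x)=\int_0^t\langle\sigma(u_r)^{-1}\Theta_r^*\psi_r,dW_r\rangle+\int_0^t\langle\psi_r,b'(u_r)g_r\rangle dr.$$
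By (15), $G_r$ varies by a bounded factor on intervals of length $\sqrt r$. So for $j>j(r)$ and deterministic $\psi$,
$$\|G_r\Delta_j\psi\|\le C\min\big(\|G_r\psi\|,\ \ell_j\|G_r\psi'\|\big).$$
By (5), (17) and Minkowski's inequality, for every $s>0$,
$$\big\|\,\|\Theta_r^*\psi\|\,\big\|_q\le CN\big(r^{(\beta-1)/4}+s^{(\beta-1)/4}\big)\big(\|G_r\psi\|+\sqrt s\,\|G_r\psi'\|\big).$$
For $\psi=\psi_r$ and $s=t-r$, the last factor is at most $Cs^{-1/4}G_t(x)$, by (2) and (16). By BDG, the stochastic integral has $L^q$ norm at most $CNt^{\beta/4}G_t(x)$. By (18), the drift integral has norm at most $CNt^{3/4}G_t(x)$, and this also bounds $|Ev_t(x)|$.

Now take $(t_1,x_1),(t_2,x_2)\in Q(t,x)$ with $t_1\le t_2$, and put $\lambda=d(x_1,x_2)+\sqrt{t_2-t_1}$. For $r<t_1$ and $s=t_1-r$, the difference of the two heat kernels obeys the same bounds with an extra factor $\min(1,\lambda/\sqrt s)\le(\lambda/\sqrt s)^{\beta/4}$, by (2). The times $r\in[t_1,t_2]$ contribute at most $CN\lambda^{\beta/2}G_t(x)$. Therefore
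$$\|v_{t_2}(x_2)-v_{t_1}(x_1)\|_q\le CNt^{\beta/4}(\lambda/\sqrt t)^{\beta/4}G_t(x).$$
Since $q\beta/4=4$ exceeds the parabolic dimension $3$, Kolmogorov's criterion on the rescaled box completes the step.

### Step 2: one time window in (9)

Fix $t\le\tau_0$ and $\tau=2^{-i}t$ with $i\ge0$. Put $I=[t-\tau,\ t-\tau/2]$. Write $Y^x_r=Y^x_{t-r}(u_r)$ and $Z^x_r=Z^x_{t-r}(u_r)$.

Let $\psi\in L^2(\mathbb D)$ be deterministic and supported in a set of measure at most $\ell$. Put $Y^\psi_r=\int\psi(x)Y^x_r\,dx$, define $Z^\psi_r$ likewise, and set
$$\omega=\min(\ell,\sqrt\tau),\qquad\Xi=\omega\,\tau^{(\alpha-1)/2}\|\psi G_t\|^2.$$
We claim that
$$\begin{gathered}\kappa^2\int_I\|Y^\psi_r\|^2dr\le C\,\Xi\quad\text{a.s.},\\ \Big\|\int_I\big(\|Z^\psi_rg_r\|^2+\|\Theta_r^*Y^\psi_r\|^2\big)dr\Big\|_{q/2}\le CN_1^2\,\Xi.\end{gathered}\tag{19}$$

For any family $F^x$, Cauchy–Schwarz gives
$$\Big|\int\psi(x)F^x(y)\,dx\Big|^2\le C\omega\int\psi(x)^2e^{d(x,y)/\sqrt\tau}F^x(y)^2dx.\tag{20}$$
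Together with (B1) and $\kappa\le G$, this proves the first claim.

**Applicability of Lemma 6.** The lemma applies on $I$ to $c_r=\|Z^x_r\|_{\tau,x}^2$ and, for $j>j(\tau)$, to $c_r=\|\Delta_jY^x_r\|^2_{\tau,x}$. In these two cases $\Lambda$ is $C$ times the right side of (B2) and (B3), respectively.

If $h=0$, this follows from the Markov property at time $s\in I$, using (B2) and (B3) at the scale $t-s\in[\tau/2,\tau]$. Lemma 6 then also gives $E_s(\int_s^{t-\tau/2}c)^2\le4\Lambda^2$. For general $h$, Girsanov's theorem removes $h$. The relevant density has conditional second moment at most $e^{L^2}$, so Cauchy–Schwarz transfers the bound.

**The term with $Z$.** Let $\Gamma_r(x)=\sup_{t-\tau\le s\le r}\rho^7_\tau[g_s^2](x)$. Then
$$\|\Gamma_t(x)\|_{q/2}\le CN_1^2G_t(x)^2.$$
To check this, treat the three parts of $g$ separately.

- For $P_sg_0$, use $(P_sg_0)^2\le P_s[g_0^2]$ and (3).
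- The part due to $k$ is uniformly bounded by $C(\int\|k\|^2)^{1/2}$.
- For $v$, cover the time interval by the intervals $[t_l/2,t_l]$ with $t_l=2^{-l}t\ge t-\tau$. Step 1 and (16) give the bound $CN^2\sum_lt_l^{\beta/2}G_t(x)^2$.

The kernel of $Z^x_r$ is symmetric, so the arithmetic–geometric mean inequality gives
$$\iint Z^x_r(y,z)^2e^{(d(x,y)+7d(x,z))/\sqrt\tau}dy\,dz\le\|Z^x_r\|^2_{\tau,x}.$$
By (20) and Cauchy–Schwarz in $z$,
$$\|Z^\psi_rg_r\|^2\le C\omega\sqrt\tau\int\psi(x)^2\,\Gamma_r(x)\,\|Z^x_r\|^2_{\tau,x}dx.$$
Minkowski's inequality and the first bound of Lemma 6 now give the estimate for $Z$ in (19).

**The term with $\Theta$.** For $j\ge j(r)$, form $\hat m_j$ from $m_r$ and set
$$M_{j,r}(x)^2=\sup_y\hat m_j(y)^2e^{-7d(x,y)/\sqrt\tau}.$$
Bound $M_{j,r}^q$ by a sum over the dyadic intervals of length $\ell_j$, and use (17) and (15). With $\lambda_j=\ell_j/\sqrt\tau$, this gives
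$$\|M_{j,r}(x)\|_q\le CN\ell_j^{(\beta-1)/2}(1+\lambda_j^{-1})^{1/q}(t/r)^{1/4}G_t(x).\tag{21}$$
If $S$ is the identity or $\Delta_j$, then (20) gives
$$\|\hat m_jSY^\psi_r\|^2\le C\omega\int\psi(x)^2M_{j,r}(x)^2\|SY^x_r\|^2_{\tau,x}dx.$$
For each term in (5) we bound the $L^{q/2}$ norm of $\int M_{j,r}(x)^2\|SY^x_r\|^2_{\tau,x}dr$, where the integral runs over those $r\in I$ at which the term occurs. Put
$$D=N^2\tau^{(\alpha+\beta-1)/2}G_t(x)^2.$$

*(a) The term $j=j(r)$.* Take $S$ to be the identity. By (B1) and (21), the norm is at most
$$CN^2G_t(x)^2\tau^{\alpha/2-1}\int_Ir^{(\beta-1)/2}(1+\tau/r)^{1/q}(t/r)^{1/2}dr\le CD.$$
If $\tau=t$, the integral converges because $1/q<\beta/2$. Otherwise $r\ge t/2\ge\tau$ on $I$.

*(b) The terms $j(r)<j\le j(\tau)$.* Here $r>\tau$, so $r\ge t/2$, and $\lambda_j>1/2$. By the second inequality in (5), we may again take $S$ to be the identity. The norm is at most $CD\lambda_j^{\beta-1}$.

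*(c) The terms $j>\max(j(r),j(\tau))$.* Here $r\ge\ell_j^2$ and $\lambda_j\le1/2$. Take $S=\Delta_j$. Bound one factor $\|\Delta_jY^x_r\|_{\tau,x}$ by $C\tau^{\alpha/4-1/2}$, using (B1). Apply the second bound of Lemma 6 to the other factor, with $\xi_r=M_{j,r}(x)^2$. The norm is at most
$$C\tau^{(\alpha-1)/2}\lambda_j\sqrt{\log(1/\lambda_j)}\Big(\int\|M_{j,r}(x)\|_q^4dr\Big)^{1/2}\le CD\lambda_j^{\beta-2/q}\log(1/\lambda_j).$$
The last step uses (21) and $\int_{I\cap[\ell_j^2,t]}(t/r)\,dr\le C\tau\log(1/\lambda_j)$.

The square roots of these bounds sum over $j$ to at most $C\sqrt D$. So the term with $\Theta$ in (19) is at most $CN^2\tau^{\beta/2}\Xi$. This proves (19).

### Step 3: closing the estimate

By (B1), the first term on the right of (9) has $L^q$ norm at most $Ct^{(\alpha-1)/4}G_t(x)$. Integrate the other terms against $\psi(x)\,dx$. By BDG, Cauchy–Schwarz, $\int\|h\|^2\le1$ and (19), the window $I$ contributes at most $CN_1\Xi^{1/2}$ in $L^q$.

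For (17), take $f=a$, and let $\psi$ be $\ell_j^{-1}$ times the indicator of the dyadic interval of length $\ell_j$ containing $x$. Since $\ell_j\le\sqrt t$,
$$\begin{aligned}\|\Pi_jm_t(x)\|_q&\le CG_t(x)\Big(t^{(\beta-1)/4}+N_1\ell_j^{-1/2}\sum_{\tau=2^{-i}t}\tau^{\beta/4}\min(1,\ell_j/\sqrt\tau)^{1/2}\Big)\\&\le CN_1\ell_j^{(\beta-1)/2}G_t(x).\end{aligned}$$

For (18), take $f=b$. Apply (9) at each time $s\le t$, and integrate against $\psi_s(x)\,dx\,ds$. The initial terms contribute at most $C\int_0^ts^{-1/4}\langle|\psi_s|,G_s\rangle ds$.

Split the other terms into windows with $\tau=2^{-i}s$. For fixed $i$ and $r$, the times $s$ whose window contains $r$ form a set of measure at most $2^{-i}t$. Exchange the integrals, apply Cauchy–Schwarz in $s$, and use (19) with $\Xi\le\|\psi_sG_s\|^2$. The $i$-th piece has $L^q$ norm at most
$$CN_1\Big(2^{-i}t\int_0^t\|\psi_sG_s\|^2ds\Big)^{1/2},$$
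which is summable in $i$.

Thus $N\le C(1+N\tau_0^{\beta/4})$. If $\tau_*$ is small, then $N\le C$, and Step 1 gives (12).

Finally take $h=k=0$, $u_0=\varphi$ and $g_0=\eta$, and let $\kappa\to0$. The identity in A($\tau_0$), with $v=v_\delta$, is the martingale property in Lemma 3. The bounds in A($\tau_0$) follow from (12) once $C\tau_*^{\beta/8}\le1$. ∎

## 6. Proof of Theorem 1

### 6.1 Smooth coefficients

**The tangent estimate on $[0,T]$.** In (6), use the cutoff $i(r)=j(r-n\tau_*)$ on $(n\tau_*,(n+1)\tau_*]$. Put $\mathcal E=\int_0^T\|k_r\|^2dr$.

Each strip $[t/2,t]\times\mathbb D$ is covered by $Ct^{-1/2}$ boxes $Q(t,x)$, and $\beta/4>1/(2q)$. So we may sum (12) over dyadic strips. Iterating over intervals of length $\tau_*$ gives
$$\Big\|\sup_{[0,T]\times\mathbb D}|g|\Big\|_q\le C\big(\big\||g_0|_\infty\big\|_q+\|\mathcal E^{1/2}\|_q\big).\tag{22}$$

When $g_0=0$ we lower the exponent by stopping, as in [SZ1]. Keep $u$ and $h$ fixed, and switch $k$ off when its energy reaches $\lambda^2$. Then (22) gives
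$$P(\sup|g|>\lambda)\le P(\mathcal E\ge\lambda^2)+C\lambda^{-q}E(\mathcal E\wedge\lambda^2)^{q/2}.$$
Integrating against $2\lambda\,d\lambda$ yields
$$E\sup|g|^2\le C\,E\mathcal E.\tag{23}$$

**Entropy as a control.** Let $\mu$ be the law of (1), and suppose $H(\nu|\mu)<\infty$. We use the Girsanov representation of [KS], restated as [SZ1, Lemma 4.1]; it does not depend on the boundary condition. On some filtered probability space there is a process $u$ of law $\nu$ that solves (1) with an extra drift $\sigma(u)\tilde h$, where
$$E\int_0^T\|\tilde h_r\|^2dr=2H(\nu|\mu).$$
Put $F=\sigma(u)\tilde h$ and $\mathcal E_t=\int_0^t\|F_r\|^2dr$. Then $E\mathcal E_T\le2L^2H(\nu|\mu)$.

**Removing large energy.** Let $S=\inf\{t:\mathcal E_t\ge1\}\wedge T$ and $\bar F=F1_{[0,S]}$. Let $\bar u$ solve the equation with extra drift $\bar F$ and the same noise. Then $u=\bar u$ up to time $S$. Since $|b(z)-b(z')|\le L|z-z'|+2L$, Gronwall's lemma gives
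$$\sup|u-\bar u|\le C1_{\{S<T\}}\big(1+\mathcal E_T^{1/2}+\sup|X|\big),$$
where $X$ is the stochastic convolution of $\sigma(u)-\sigma(\bar u)$.

By (4), $E\sup|X|^q\le CP(S<T)$. Hölder's inequality and $P(S<T)\le E\mathcal E_T$ now give
$$E\sup|u-\bar u|^2\le C\,E\mathcal E_T.\tag{24}$$

**Removing the remaining control.** Fix $n$, and start from $(u^{(0)},W^{(0)})=(\bar u,W)$. Suppose that $u^{(l)}$ has noise $W^{(l)}$ and extra drift $h=(1-l/n)\bar F$. Solve (6) with $g_0=0$ and $k=-\bar F$. Let $(u^{(l+1)},W^{(l+1)})$ be the perturbation of Lemma 2 with $\varepsilon=1/n$. By that lemma and (23),
$$\big\|\sup|u^{(l+1)}-u^{(l)}|\big\|_2\le Cn^{-1}(E\mathcal E_T)^{1/2}+C'n^{-2},$$
uniformly in $l$.

The process $u^{(n)}$ solves (1) with noise $W^{(n)}$ and no extra drift, so its law is $\mu$. Sum over $l$, use (24), and let $n\to\infty$. This gives
$$W_2(\nu,\mu)^2\le C\,H(\nu|\mu).$$

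The same chain with $h=k=0$ and $g_0=\tilde u_0-u_0$, using (22), gives $W_2(\mu_{u_0},\mu_{\tilde u_0})\le C|u_0-\tilde u_0|_\infty$.

### 6.2 General coefficients

We use the fact that $T_2(C)$ on a Polish space is preserved under weak limits [DGW, Lemma 2.2].

Mollify $b_1$ and $\sigma$ to obtain $b_{1,n}$ and $\sigma_n$. These satisfy (H) with the same constants and converge uniformly. Let $u^n$ solve the corresponding equation with $b_2=0$. The laws of $u^n$ are tight, by Kolmogorov's criterion applied to $u^n-P_tu_0$.

By the standard compactness method [GG], we may pass to a subsequence and a new probability space on which $(u^n,W^n)\to(u,W)$ almost surely. The limit solves (1) with drift $b_1$, and stochastic integrals of bounded continuous functions of $u^n$ converge in probability.

For a Borel function $c:\mathbb R\to[-L,L]$, let $\mu^c$ be the law of $u$ under the probability measure with density
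$$\exp\Big(\int_0^T\langle(c/\sigma)(u_r),dW_r\rangle-\frac12\int_0^T\|(c/\sigma)(u_r)\|^2dr\Big).$$
By Girsanov's theorem, $\mu^c$ is the law of a weak solution with drift $b_1+c$. Let $\mathcal C$ be the set of those $c$ for which $\mu^c$ satisfies $T_2(C)$, with the constant of §6.1.

If $c$ is smooth and compactly supported, the analogous densities for $(u^n,W^n,\sigma_n)$ converge in probability and are bounded in $L^2$. So $\mu^c$ is a weak limit of laws covered by §6.1, and $c\in\mathcal C$.

If $c_l\in\mathcal C$ and $c_l\to c$ pointwise, the densities converge in $L^1$, so $c\in\mathcal C$. Hence $\mathcal C$ contains every Borel function with values in $[-L,L]$, and in particular $b_2$.

The Lipschitz bound in the initial condition passes through the same limits, because $W_2$ is weakly lower semicontinuous. This proves Theorem 1. ∎
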